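\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Sharp asymptotics of small eigenvalues]{Sharp asymptotics of small eigenvalues of closed Riemann surfaces for large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the minimum of the $k$-th eigenvalue over the $\eps$-thick part of the moduli space of closed hyperbolic surfaces of genus $g$. For every $\eps>0$ it equals $\Lambda(\eps)(k+1)^2/g^2$ up to a relative error $O(k/g)$, uniformly in $k$. The constant $\Lambda(\eps)$ is given by an extremal problem for the shortest period of the Jacobian. It is asymptotic to $\eps/24$ as $\eps\to0$, and grows exponentially as $\eps\to\infty$.

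The upper bound is realized by surfaces shaped like a star with $k+1$ arms. Both bounds rely on a way of gluing pieces of thick surfaces without creating short geodesics.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $X$ be a closed Riemann surface of genus $g\geq2$ with its hyperbolic metric, and let
\[0=\lambda_0(X)<\lambda_1(X)\leq\lambda_2(X)\leq\cdots\]
be the eigenvalues of its Laplacian. By Buser \cite{Bus77}, $\lambda_{2g-3}$ takes arbitrarily small values on the moduli space $\M_g$, while $\lambda_{2g-2}>\frac14$ by Otal--Rosas \cite{OR09}. For $k\leq 2g-3$, Schoen--Wolpert--Yau \cite{SWY80} compared $\lambda_k$ with the length of a shortest multi-geodesic cutting $X$ into $k+1$ pieces. For fixed $k$, the dependence of their lower bound on $g$ was found in \cite{WX21,HW22}.

Write $\M_g^{\geq\eps}\subset\M_g$ for the compact set of surfaces with systole at least $\eps$. Wu and Xue \cite{WX18} proved that for fixed $k$ and $\eps$ and large $g$,
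\[\frac{\eps^2}{16\pi^2}\cdot\frac1{g^2}\leq\min_{X\in\M_g^{\geq\eps}}\lambda_k(X)\leq\beta(\eps)\cdot\frac{k^2}{g^2}.\]
Dubashinskiy \cite{Dub19} obtained lower bounds for $k$ proportional to $g$. The best lower bound known to us is due to Gross--Lachman--Nachmias \cite{GLN24}. On $\M_g^{\geq \eps}$ it gives $\lambda_k\geq c\min\{\eps,1\}k^2/g^2$ for $1\leq k\leq2g-3$, with an unspecified universal constant $c>0$. So the order of the minimum in $k$ and $g$ is known. These results do not decide whether $g^2\min\lambda_k$ converges, even for $k=1$. In this paper we prove that it does, and we identify the limit.

For a closed Riemann surface $Y$, let
\[\mm(Y)=\min\Big\{\int_Y|\omega|^2;\ \omega\neq0\text{ is a real harmonic $1$-form with integer periods}\Big\}.\]
This is the squared length of a shortest lattice vector of the Jacobian of $Y$, studied by Buser--Sarnak \cite{BS94}. Set
\begin{equation}\label{Lambda}
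\Lambda(\eps)=\frac{\pi}{16}\cdot\inf\big\{(h-1)\,\mm(Y);\ h\geq2,\ Y\in\M_h^{\geq\eps}\big\}.
\end{equation}

\noindent\textbf{Notation.} Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $\eps$ and may change from line to line. We write $\ell(\cdot)$ for length, $|J|$ for the length of an interval $J$, $\N_r(\cdot)$ for the open $r$-neighborhood, and $\|\cdot\|$ for the $L^2$ norm. Surfaces are oriented. A closed curve is \emph{essential} if it is not null-homotopic.

\begin{theorem}\label{mt-1}
For every $\eps>0$ there is a constant $C(\eps)$ such that for all $k\geq1$ and all $g$ with $\M_g^{\geq\eps}\neq\emptyset$,
\[\left|\sqrt{\frac{\Lambda(\eps)}{\min_{X\in\M_g^{\geq\eps}}\lambda_k(X)}}-\frac{g}{k+1}\right|\leq C(\eps).\]
In particular, uniformly for $1\leq k\leq c(\eps)g$,
\[\min_{X\in\M_g^{\geq\eps}}\lambda_k(X)=\Lambda(\eps)\cdot\frac{(k+1)^2}{g^2}\cdot\Big(1+O_\eps\Big(\frac kg\Big)\Big).\]
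\end{theorem}

The second result describes the constant.

\begin{theorem}\label{mt-2}
$(a)$. For every $\eps>0$ we have $\Lambda(\eps)\geq\frac{\eps}{24}$. If $\eps\leq2\arcsinh1$, then
\[\frac{\eps}{24}\leq\Lambda(\eps)\leq\frac{\eps}{24}\cdot\frac{\pi}{\pi-\eps}.\]

$(b)$. There are universal constants $c,C>0$ such that for every $\eps>0$,
\[c\,\eps\,e^{\eps/2}\leq\Lambda(\eps)\leq C\,\eps\,e^{3\eps/4}.\]
\end{theorem}

\begin{rem*}
\begin{enumerate}
\item For fixed $k$ and $\eps$, the ratio of the minima of $\lambda_k$ and $\lambda_1$ tends to $(k+1)^2/4$. For small $a>0$ and large $g$, the minimum of $\lambda_{\lfloor ag\rfloor}$ is $\Lambda(\eps)a^2(1+O_\eps(a))$. This sharpens the bound $\frac14+a^2\theta(\eps)$ of \cite[Theorem 2]{WX18}.

\item The error $C(\eps)$ cannot in general be replaced by $o(1)$ uniformly in $k$. Indeed, for $k=2g-2$ and $\eps\leq\frac12$ the square root in Theorem \ref{mt-1} is less than $\frac13$ by \cite{OR09}, whereas $\frac g{k+1}>\frac12$.

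\item We do not have a closed formula for $\Lambda(\eps)$, and we do not determine its exponential growth rate. The proof of $(b)$ shows that $\Lambda(\eps)\leq\frac3{16}(h-1)\log(4h-2)$ whenever $\M_h^{\geq\eps}\neq\emptyset$. So any improvement of the exponent $\frac12$ would improve the factor $2$ in the classical bound $2\log h+O(1)$ for the systole in genus $h$. As far as we know, that is an open problem.
\end{enumerate}
\end{rem*}

The factor $(k+1)^2$ has a one-dimensional model. Friedlander \cite{Fri05} proved that a connected metric graph of length $L$ has $\lambda_k\geq\pi^2(k+1)^2/(4L^2)$, with equality for the equilateral star with $k+1$ edges. We follow his plan of cutting a spanning tree at $k$ points and comparing each piece with an interval. On a surface, an arbitrary spanning tree loses a constant factor, and most of our work goes into avoiding this loss. For $k=1$, Theorem \ref{mt-1} is an analogue of the Aldous--Fill problem on regular graphs; see \cite{Gui97,AG26,Zhu26}.

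Both halves of Theorem \ref{mt-1} use the following surfaces. Their construction adapts that of \cite[Section 4]{WX18}, where pairs of pants are glued along a graph of large girth.

\begin{proposition}\label{conn}
Given $\ell_*\geq\eps>0$ and $w>0$, there is an integer $n_0$ with the following property. Let $m\geq1$, $b_1,\dots,b_m\in[\eps,\ell_*]$, and $n\geq n_0m$ with $n\equiv m\pmod 2$. Then there is a compact connected hyperbolic surface $Z$ of area $2\pi n$, with $m$ boundary geodesics of lengths $b_1,\dots,b_m$, such that

$(a)$. every closed geodesic of $Z$ has length at least $\eps$;

$(b)$. every geodesic arc with both endpoints on $\partial Z$, and not contained in $\partial Z$, has length greater than $2w$.
\end{proposition}

\subsection*{Plan of the paper.} Section \ref{sec-pre} collects tools on subsurfaces, triangulations and level sets. Section \ref{sec-low} proves the lower bound for $\lambda_k$. Proposition \ref{conn} is proved in Section \ref{sec-conn}, and the upper bound in Section \ref{sec-upp}. Theorem \ref{mt-2} is proved in Section \ref{sec-const}. Sections \ref{sec-conn} and \ref{sec-const} do not depend on the others.

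\section{Preliminaries}\label{sec-pre}

Fix $\eps>0$. We call a surface \emph{thick} if it is a connected cover, possibly trivial or infinite, of a closed hyperbolic surface of systole at least $\eps$. The constant $\Lambda(\eps)$ is finite because closed thick surfaces exist \cite{BS94}, and it is positive by Theorem \ref{mt-2}$(a)$. Put $\rho=1/(64\Lambda(\eps))$. Then \eqref{Lambda} reads
\begin{equation}\label{rho}
\frac1\rho=\inf\{\area(Y)\,\mm(Y);\ Y\text{ closed and thick}\}.
\end{equation}
Recall that a harmonic form minimizes the energy in its cohomology class. So a homotopically nontrivial Lipschitz map $Y\to\R/\Z$ has energy at least $\mm(Y)$.

\subsection{Blocks}
An \emph{$\ell_*$-block} is a compact connected smooth subsurface of a thick surface whose boundary is nonempty, consists of essential curves, and has total length at most $\ell_*$. It has at most $\ell_*/\eps$ boundary curves.

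\begin{lemma}\label{glue}
There are constants $n_0$ and $C$, depending only on $\eps$ and $\ell_*$, such that the following hold.

$(a)$. Every $\ell_*$-block $D$ satisfies $2\pi|\chi(D)|\leq\area(D)+C$.

$(b)$. Let $D_1,\dots,D_p$ be $\ell_*$-blocks, and divide all their boundary curves into classes of sizes $m_1,\dots,m_q\geq1$. Let $n_j\geq n_0m_j$ with $n_j\equiv m_j\pmod2$. Then the $D_i$ embed isometrically and disjointly in a closed, possibly disconnected, hyperbolic surface $Y$ of systole at least $\eps$, with
\[\area(Y)=2\pi\sum_i|\chi(D_i)|+2\pi\sum_jn_j.\]
The complement of the blocks has $q$ components, bounded by the $q$ classes.
\end{lemma}

\begin{proof}
A block $D$ is $\pi_1$-injective. So it lifts isometrically to the cover $\hat X$ with fundamental group $\pi_1(D)$, and $\hat X\setminus D$ consists of one annulus for each boundary curve. Also, $\hat X$ is the union of its convex core $D^*$ and one funnel for each boundary curve. If $D$ is an annulus, we regard the closed geodesic $D^*$ as having two boundary curves.

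Each curve $\gamma\subset\partial D$ is homotopic to a boundary geodesic $\gamma^*$ of $D^*$, whose length lies in $[\eps,\ell_*]$. In $\mathbb H^2$, a translation of length $l$ moves a point at distance $x$ from its axis by $d$, where $\sinh\frac d2=\sinh\frac l2\cosh x$. Hence $\gamma\subset\N_{w_0}(\gamma^*)$ for some $w_0=w_0(\eps,\ell_*)$, and $\gamma$ is homotopic to $\gamma^*$ inside this neighborhood. These homotopies form a $2$-chain with boundary $\partial D-\partial D^*$. Since $H_2(\hat X)=0$, the sets $D$ and $D^*$ coincide outside $\N_{w_0}(\partial D^*)$. This neighborhood has area at most $2\ell_*\sinh w_0$, and $\area(D^*)=2\pi|\chi(D)|$. This proves $(a)$.

For $(b)$, apply Proposition \ref{conn} with $w=w_0+\eps$. Glue a surface $Z_j$ of area $2\pi n_j$ to the cores $D_i^*$ along the geodesics of the $j$-th class. A closed geodesic of the resulting surface $Y$ lies in a core, lies in some $Z_j$, or contains an arc as in Proposition \ref{conn}$(b)$. In each case its length is at least $\eps$. By Proposition \ref{conn}$(b)$, the half-collars of width $w$ of the curves of $\partial Z_j$ are embedded and disjoint. So the sets $\N_w(D_i^*)\supset D_i$ embed isometrically and disjointly in $Y$. Finally, $\N_w(D_i^*)\setminus D_i$ consists of annuli joining the curves of $\partial D_i$ to the corresponding curves of $\partial \N_w(D_i^*)$. This gives the last assertion.
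\end{proof}

\subsection{Triangulations}\label{subs-tri}
Let $X$ be closed and thick, and let $r_0=\min\{1,\eps/10\}$. Take a Delaunay triangulation of a maximal $r_0$-separated subset of $X$, and let $G\subset X$ be its $1$-skeleton, with graph distance $d_G$. The edges are geodesic with lengths in $[r_0,2r_0]$, and the circumradii are at most $r_0$. So the triangles belong to a compact family of nondegenerate triangles depending only on $\eps$. It follows that $d\leq 2d_G\leq Cd$ on vertices. It also follows that there is $\delta=\delta(\eps)\in(0,r_0/2)$ such that
\begin{equation}\label{sep}
\begin{gathered}
\text{the half-edges at a vertex $v$ are at distance more than $2\delta$}\\
\text{from every edge or vertex of $G$ not containing $v$.}
\end{gathered}
\end{equation}
We fix this $\delta$. The number of vertices in a ball of radius $R$ is bounded in terms of $R$ and $\eps$.

\subsection{Level sets}
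A proper, locally Lipschitz function $u$ on a thick surface $X$ is \emph{admissible} if there is a locally finite set $\Sigma\subset\R$ such that
\begin{itemize}
\item $u$ is smooth and has no critical points outside $u^{-1}(\Sigma)$;
\item for $\tau\notin\Sigma$, every component of $u^{-1}(\tau)$ is an essential curve.
\end{itemize}
The values $\tau\notin\Sigma$ are called \emph{regular}. If $u$ is admissible, then so are $|u|$ and $\phi\circ u$ for every diffeomorphism $\phi$ of $\R$.

\begin{lemma}\label{flat}
A Morse function $f$ on a closed thick surface can be written as $f=f_1+f_2$, where $f_1$ is admissible,
\[\|\nabla f\|^2=\|\nabla f_1\|^2+\|\nabla f_2\|^2\quad\text{and}\quad\|f_2\|\leq2\|\nabla f_2\|.\]
\end{lemma}

\begin{proof}
Remove the components of level sets which contain critical points. What remains is a finite union of open annuli foliated by level circles. Consider an annulus whose circles are null-homotopic. The disks they bound are nested, and their union is an open disk whose frontier lies in one critical level. Any two of the open disks so obtained are nested or disjoint.

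On each maximal one, let $f_1$ be the constant value taken by $f$ on its frontier. Elsewhere let $f_1=f$. Then $f_1$ is admissible, with $\Sigma$ the set of critical values of $f$. The function $f_2=f-f_1$ vanishes outside these disks, and $\nabla f_1=0$ inside them. Each disk lifts to $\mathbb H^2$, whose spectrum starts at $\frac14$. The lemma follows.
\end{proof}

For an admissible $u$, a Borel set $U\subset X$ and an interval $J$, define
\[\mu(U;J)=\int_{U\cap u^{-1}(J)}\big(\rho+|\nabla u|^2\big).\]
Since $\rho+|\nabla u|^2\geq2\sqrt\rho\,|\nabla u|$, the coarea formula gives
\begin{equation}\label{coarea}
\mu(U;J)\geq2\sqrt\rho\int_J\ell\big(U\cap u^{-1}(\tau)\big)\,d\tau.
\end{equation}
For $J=[s,t]$ we write $J^+=[s-1,t+1]$.

\begin{lemma}\label{local}
Let $u$ be admissible and $\alpha\subset X$ be compact and connected.

$(a)$. For every interval $J\subset u(\alpha)$ we have $\mu(\N_\delta(\alpha);J)\geq c|J|$ and
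\[|J|^2\leq C\area(\N_\delta(\alpha))\int_{\N_\delta(\alpha)\cap u^{-1}(J)}|\nabla u|^2.\]

$(b)$. For every $x\in X$ we have $\mu\big(B(x,\delta);[u(x)-1,u(x)+1]\big)\geq c$.

$(c)$. We have $\mu(\N_\delta(\alpha);u(\alpha)^+)\geq c\diam(\alpha)$.
\end{lemma}

\begin{proof}
An essential curve cannot lie in a ball of radius $\delta/2$. So every regular level which meets $\alpha$ has length at least $\delta/2$ inside $\N_{\delta/2}(\alpha)$. By \eqref{coarea}, the coarea formula and Cauchy--Schwarz, this gives $(a)$, even with $\delta/2$ in place of $\delta$.

If $|u-u(x)|\leq1$ on $\overline{B}(x,\delta/2)$, then $(b)$ follows from the area of this ball. Otherwise apply the version of $(a)$ just proved to this ball. For $(c)$, apply $(b)$ to at least $\diam(\alpha)/(2\delta)$ points of $\alpha$ at mutual distance at least $2\delta$.
\end{proof}

Given $U$, put $\Phi(J)=\mu(U;J)-2|J|$. This is additive in $J$, and
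\begin{equation}\label{shrink}
\Phi(J)\leq\Phi(I)+2|I\setminus J|\qquad\text{for }J\subset I.
\end{equation}

\begin{lemma}\label{minimal}
Suppose that $\Phi(J_0)\leq-M<0$ for a bounded interval $J_0$. Then there is an open interval $I\subset J_0$ such that $\Phi(I)\leq-M$, $|I|\geq M/2$, and $\Phi(J)\leq M$ for every closed interval $J\subset I$.
\end{lemma}

\begin{proof}
The value of $\Phi$ on an open interval is lower semicontinuous in the endpoints. So there is a shortest open interval $I\subset J_0$ with $\Phi(I)\leq-M$, and clearly $|I|\geq M/2$. For closed $J\subset I$, both components of $I\setminus J$ have $\Phi>-M$. Thus $\Phi(J)\leq-M+2M$.
\end{proof}

\section{Lower Bound}\label{sec-low}

The goal of this section is the following.

\begin{proposition}\label{low}
For all $g\geq 2$, $k\geq1$ and $X\in\M_g^{\geq\eps}$,
\[\lambda_k(X)^{-1/2}\leq\frac{2\sqrt\rho}{\pi}\cdot\frac{\area(X)}{k+1}+C.\]
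\end{proposition}

The main step is the inequality $\mu(U;J)\geq2|J|-C$, which says that the electrical resistance across $U$ is at most $\rho\area(U)+C$. We prove it for three successive kinds of sets $U$.

\subsection{Regions between two levels}

\begin{lemma}\label{slab}
There is $C_0=C_0(\eps)$ with the following property. Let $u$ be admissible on a thick surface, let $s<t$ be regular, and let $D$ be a component of $u^{-1}[s,t]$ meeting both levels $s$ and $t$. Then
\[\mu(D;[s,t])\geq2(t-s)-C_0.\]
\end{lemma}

\begin{proof}
Call a regular $\tau\in(s,t)$ \emph{short} if $\ell(D\cap u^{-1}(\tau))\leq\rho^{-1/2}$. By \eqref{coarea}, $\mu(D;J)\geq2|J|$ for every interval $J\subset(s,t)$ without short values. So we are done if the short values lie in an interval of length $2$.

Otherwise choose short values $s'<t'$ within distance $1$ of the infimum and the supremum of the short values. A path in $D$ from level $s$ to level $t$ has a subarc crossing $[s',t']$. Let $D'\subset D$ be the component of $u^{-1}[s',t']$ containing this subarc. It suffices to prove $\mu(D';[s',t'])\geq2(t'-s')-C$.

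The surface $D'$ is a $2\rho^{-1/2}$-block. Apply Lemma \ref{glue} with a single class. We get a closed thick surface $Y\supset D'$ such that $Y\setminus D'$ is connected and $\area(Y)\leq\area(D')+C$. The function $(u-s')/(t'-s')$ on $D'$ extends by $0$ to a map $Y\to\R/\Z$. This map has degree one on a loop which crosses $D'$ once and returns through $Y\setminus D'$. By \eqref{rho},
\[(t'-s')^2\leq\rho\area(Y)\int_{D'}|\nabla u|^2.\]
Therefore $2(t'-s')\leq\rho\area(Y)+\int_{D'}|\nabla u|^2\leq\mu(D';[s',t'])+C$.
\end{proof}

\subsection{Neighborhoods of paths}

\begin{lemma}\label{tube}
There are $N=N(\eps)$ and $C_1=C_1(\eps)$ with the following property. Let $u$ be admissible, $\sigma$ a path, and $U\supset\N_N(\sigma)$. Then $\mu(U;J)\geq2|J|-C_1$ for every interval $J\subset u(\sigma)$.
\end{lemma}

\begin{proof}
Let $C_1=C_0+9$. The constants $c,C$ in this proof do not depend on $N$. Suppose that the conclusion fails, and let $I=(s_0,t_0)$ be given by Lemma \ref{minimal} with $M=C_1$. Choose regular values $s\in(s_0+1,s_0+2)$ and $t\in(t_0-2,t_0-1)$. By \eqref{shrink}, $\Phi([s,t])<-C_0$.

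Let $\sigma'$ be a subarc of $\sigma$ with $u(\sigma')=[s,t]$, and let $D$ be the component of $u^{-1}[s,t]$ containing it. Lemma \ref{slab} shows that $D\not\subset U$. Hence $D$ contains a path $\alpha$ on which the distance to $\sigma$ has range exactly $[N/2,N-1]$.

Let $\beta\subset D$ be any path staying within distance $N-1$ of $\sigma$. Then $u(\beta)^+\subset I$, so Lemma \ref{local}$(c)$ gives
\begin{equation}\label{diam}
c\diam(\beta)\leq\mu(U;u(\beta)^+)\leq2|u(\beta)|+4+C_1.
\end{equation}
Fix $W$ with $cW>C_0+C_1$, where $c$ is the constant of Lemma \ref{local}$(a)$. Now take $N$ large. By \eqref{diam} for $\beta=\alpha$, the interval $u(\alpha)$ contains a closed interval $J$ of length $W$ with regular endpoints. Let $D_1\subset D$ be a component of $u^{-1}(J)$ containing a subarc of $\sigma'$ which crosses $J$. By \eqref{diam}, no path in $D_1$ starting on $\sigma$ reaches distance $N/4$ from $\sigma$. So $D_1$ and $\N_\delta(\alpha)$ are disjoint subsets of $U$. Lemmas \ref{slab} and \ref{local}$(a)$ give
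\[\mu(U;J)\geq(2W-C_0)+cW>2|J|+C_1.\]
This contradicts the choice of $I$.
\end{proof}

\subsection{A Steiner tree}
From now on $X$ is closed, and $G$ is the graph of Subsection \ref{subs-tri}. Let $L$ be a large multiple of $4$, to be fixed in Lemma \ref{tree}. Let $P$ be a maximal set of vertices at mutual $d_G$-distance at least $L$. Let $\Gamma$ be a connected subgraph of $G$ containing $P$ with as few edges as possible. It is a tree whose leaves belong to $P$. Write $d_\Gamma$ for its graph distance, and $B_\Gamma(p,L)$ for the set of its vertices at $d_\Gamma$-distance at most $L$ from $p$.

The next lemma says that $\Gamma$ can come back close to itself only where it branches heavily.

\begin{lemma}\label{steiner}
Let $p,q$ be vertices of $\Gamma$ with $d_G(p,q)\leq n$ and $d_\Gamma(p,q)>L$, where $n$ is an integer and $L\geq16n$. Then $\#B_\Gamma(p,L)\geq L^2/(32n)$.
\end{lemma}

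\begin{proof}
Let $\gamma$ be the path from $p$ to $q$ in $\Gamma$. Call a vertex \emph{special} if it lies in $P$ or has degree at least $3$ in $\Gamma$. Any $n$ consecutive interior vertices of $\gamma$ include a special one. Otherwise we could delete them with their $n+1$ edges, and reconnect the two remaining parts by a path from $p$ to $q$ with at most $n$ edges.

So at least $L/(4n)-1$ of the first $L/4$ interior vertices of $\gamma$ are special. Each of them is joined to $P$ by a possibly trivial path in $\Gamma$ which meets $\gamma$ only at its starting point. These paths are disjoint. At most one of them has length at most $L/4$, since two such paths would end at distinct points of $P$ at distance at most $3L/4$. Each of the others contains at least $L/4$ vertices of $B_\Gamma(p,L)$. Finally, $(\frac L{4n}-2)\frac L4\geq\frac{L^2}{32n}$.
\end{proof}

For $x\in X$, choose measurably a nearest point $z\in\Gamma$, and let $\Pi(x)$ be a vertex such that $z$ lies on a half-edge of $\Gamma$ at $\Pi(x)$, or $z=\Pi(x)$. Then
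\[d(x,\Pi(x))\leq d(x,\Gamma)+1\leq R:=2L+2.\]
For a subtree $\Gamma'\subsetneq\Gamma$, set $T(\Gamma')=\Pi^{-1}(\Gamma')$. By \eqref{sep},
\begin{equation}\label{contain}
\N_\delta(\Gamma')\subset T(\Gamma').
\end{equation}
An \emph{exit} of $\Gamma'$ is a vertex of $\Gamma'$ with a $\Gamma$-neighbor outside $\Gamma'$.

\begin{lemma}\label{tree}
For a suitable $L=L(\eps)$ there is $C_2=C_2(\eps)$ with the following property. Let $\Gamma'\subsetneq\Gamma$ be a subtree and $T=T(\Gamma')$. Let $u$ be admissible, with $u\leq a$ at all exits of $\Gamma'$. Then for $a<t\leq\max_{\Gamma'}u$,
\[\mu(T;(a,t))\geq2(t-a)-C_2.\]
\end{lemma}

\begin{proof}
Put $W=L^{4/3}$ and $C_2=L^{3/2}$. In this proof $c$, $C$ and $n$ do not depend on $L$, and $L$ is large. Suppose that the conclusion fails. Let $I=(s_0,t_0)\subset(a,t)$ be given by Lemma \ref{minimal} with $U=T$ and $M=C_2$. The interval $I'=[s_0+W+2,t_0-W-2]$ is nonempty, and by \eqref{shrink},
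\[\Phi(I')\leq-C_2+4W+8<-C_1.\]
There is a path $\sigma\subset\Gamma'$ with $u(\sigma)=I'$. By Lemma \ref{tube}, there are $y\in\sigma$ and $x\notin T$ with $d(x,y)<N$. Let $p$ be an endpoint of an edge of $\Gamma'$ containing $y$, and let $q=\Pi(x)\notin\Gamma'$. Since $d(x,q)\leq N+1$, we have $d_G(p,q)\leq n$ for some integer $n=n(\eps)$.

The interval $J=[u(y)-W-1,u(y)+W+1]$ is contained in $I$, so
\begin{equation}\label{window}
\mu(T;J)\leq4W+4+C_2\leq2L^{3/2}.
\end{equation}
We claim that $|u-u(y)|<W$ on every path in $\Gamma'$ which starts at $y$ and runs along at most $L+1$ edges. Indeed, the $\delta$-neighborhood of such a path lies in $T$ and has area at most $CL$. If the claim failed, Lemma \ref{local}$(a)$ and \eqref{window} would give $L^{8/3}=W^2\leq CL^{5/2}$.

Since $u(y)-W>a$, these paths contain no exit. Therefore $B_\Gamma(p,L)\subset\Gamma'$, and $|u-u(y)|<W$ on this set. In particular $d_\Gamma(p,q)>L$, and Lemma \ref{steiner} applies. The $\delta$-balls about the vertices of $B_\Gamma(p,L)$ are disjoint and lie in $T$. So Lemma \ref{local}$(b)$ gives $\mu(T;J)\geq cL^2$, which contradicts \eqref{window}.
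\end{proof}

We fix this $L$. From now on, constants may depend on $L$ and $R$.

\begin{lemma}\label{poincare}
Let $\Gamma'$, $T$, $u$ and $a$ be as in Lemma \ref{tree}, and let $b=\max_{\Gamma'}u$. Then
\[\int_T\big(\min\{u,b\}-a\big)_+^2\leq\frac{4\rho}{\pi^2}\big(\area(T)+C\big)^2\int_{T\cap\{u>a\}}|\nabla u|^2.\]
\end{lemma}

\begin{proof}
We may assume $b>a$. For regular $\tau\in(a,b)$ let $e(\tau)=\int_{T\cap u^{-1}(\tau)}|\nabla u|$. This function is integrable, and it is positive by \eqref{contain}. Apply Lemma \ref{tree} to $\phi\circ u$, where $\phi'=\psi$ is smooth and positive. For $a<t\leq b$ we get
\[\int_a^t(2\psi-\psi^2e)\,d\tau\leq\rho\area(T\cap\{a<u<t\})+C_2.\]
By dominated convergence this holds for every bounded measurable $\psi\geq0$. Take $\psi=\min\{1/e,j\}$ and let $j\to\infty$. With $\xi(t)=\int_a^td\tau/e(\tau)$ and $M=\rho\area(T)+C_2$, we obtain
\[\rho\area(T\cap\{u\geq t\})\leq M-\xi(t).\]
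Define $F$ on $[0,M]$ by $F(\xi(t))=t-a$, and by $F=b-a$ on $[\xi(b),M]$. Then $F$ is absolutely continuous, $F(0)=0$, and $\int_0^M(F')^2=\int_a^be\,d\tau$. Hence
\begin{align*}
\rho\int_T\big(\min\{u,b\}-a\big)_+^2&=\int_a^b2(t-a)\,\rho\area(T\cap\{u\geq t\})\,dt\\
&\leq\int_0^M(F^2)'(\xi)\,(M-\xi)\,d\xi=\int_0^MF^2\leq\frac{4M^2}{\pi^2}\int_a^be\,d\tau.
\end{align*}
The last step uses the first Dirichlet--Neumann eigenvalue of $[0,M]$. The coarea formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Put $A=\area(X)/(k+1)$.

\emph{Step 1: cutting the tree.} Give each vertex $v\in\Gamma$ the weight $\area(\Pi^{-1}(v))$, and choose a root. Among the vertices whose descendants, the vertex itself included, have total weight greater than $A$, mark one farthest from the root and delete these descendants. Repeat this as long as possible. Each step deletes weight greater than $A$, so the set $S$ of marked vertices satisfies $1\leq\#S\leq k$. Let $\Gamma_i$ be the components of the forest obtained by removing $S$ from $\Gamma$, and put $T_i=T(\Gamma_i)$. By construction $\area(T_i)\leq A$.

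By the min-max principle, it suffices to prove
\begin{equation}\label{goal}
\|f\|\leq\Big(\frac{2\sqrt\rho}\pi A+C\Big)\|\nabla f\|
\end{equation}
for all smooth $f$ with $\int_{B(p,\delta)}f=0$ for every $p\in S$. The differentials of such functions span every cotangent space. So by Sard's theorem the Morse functions are dense among them, and we may assume that $f$ is Morse. Write $f=f_1+f_2$ as in Lemma \ref{flat}, and let $u=|f_1|$.

\emph{Step 2: the values near $S$.} For $p\in S$ let $b_p=\max_{\overline B(p,R)}u$. Define
\[a_i=\max\{b_p;\ p\in S,\ T_i\cap B(p,R+\delta)\neq\emptyset\}.\]
Then $u\leq a_i$ at the exits of $\Gamma_i$. Put
\[E_i=\int_{T_i\cap\{u>a_i\}}|\nabla u|^2,\qquad E'=\|\nabla f\|^2-\sum_iE_i.\]
Thus $E'$ is the sum of $\|\nabla f_2\|^2$ and the energy of $u$ outside the sets $T_i\cap\{u>a_i\}$.

The means of $f_1$ and $-f_2$ on $B(p,\delta)$ agree. So there is $x_p\in B(p,\delta)$ with $u(x_p)^2\leq C\int_{B(p,\delta)}f_2^2$. Lemma \ref{local}$(a)$, applied to $\overline B(p,R)$ and the open interval $(u(x_p),b_p)$, gives
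\[(b_p-u(x_p))^2\leq C\int_{B(p,R+\delta)\cap\{u<b_p\}}|\nabla u|^2.\]
By the definition of $a_i$, this domain of integration is disjoint from every $T_i\cap\{u>a_i\}$. The balls $B(p,R+\delta)$ have bounded overlap, and each of them meets a bounded number of the $T_i$. Using $\|f_2\|\leq2\|\nabla f_2\|$, we conclude that
\begin{equation}\label{base}
\sum_{p\in S}b_p^2+\sum_ia_i^2\leq CE'.
\end{equation}

\emph{Step 3: summation.} On $\Pi^{-1}(p)$, $p\in S$, we have $u\leq b_p$, and this set has area at most $C$. On $T_i$ we have, with $t_i=\max_{\Gamma_i}u$,
\[0\leq u\leq a_i+\big(\min\{u,t_i\}-a_i\big)_++|u-u\circ\Pi|.\]
Lemma \ref{local}$(a)$, applied to the balls $\overline B(v,R)$ about the vertices of $\Gamma$, gives $\|u-u\circ\Pi\|\leq C\|\nabla u\|$. Let $\kappa=\frac{2\sqrt\rho}\pi(A+C)$ be the square root of the constant in Lemma \ref{poincare} for area $A$. By that lemma, \eqref{base} and Cauchy--Schwarz,
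\begin{align*}
\|f\|\leq\|u\|+\|f_2\|&\leq\sqrt{C(A+1)E'}+\kappa\Big(\sum_iE_i\Big)^{1/2}+C\|\nabla f\|\\
&\leq\Big(\sqrt{\kappa^2+C(A+1)}+C\Big)\|\nabla f\|.
\end{align*}
Since $\sqrt{\kappa^2+C(A+1)}\leq\kappa+C(A+1)/(2\kappa)$, this proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{conn}}\label{sec-conn}

Put $l=\max\{\ell_*,4w+1\}$. We use \emph{ordinary} pairs of pants with cuff lengths $(l,l,l)$ and \emph{special} ones with cuff lengths $(b_i,l,l)$. The cuff of length $b_i$ is called \emph{free}.

A geodesic arc through a pair of pants is a \emph{crossing} if it joins two different cuffs, and a \emph{turn} if it returns to the same cuff. By compactness, all crossings have length at least some $d=d(\eps,\ell_*,w)>0$. Consider pants with cuff lengths $l_1,l_2,l_3$, and let $\tau$ be the length of a shortest turn at the first cuff. This turn is simple and cuts the pants into two annuli, whose core geodesics are the other two cuffs. Hence $2\tau+l_1\geq l_2+l_3$. For our pants this shows:
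\begin{itemize}
\item every turn has length at least $\eps/2$;
\item a turn in ordinary pants, or at a free cuff, has length at least $l/2>2w$.
\end{itemize}

Choose an integer $W$ with $Wd>\max\{2w,\eps\}$. For every large even integer there is a connected trivalent graph with that many vertices and girth at least $W+2$; see \cite{ES63} and \cite[Sections 2.3 and 4]{WX18}. If $n_0$ is large, we may therefore take such a graph with $n-m$ vertices. Enlarging $n_0$, we may greedily choose $m$ of its edges at mutual distance at least $W+2$. Subdivide each chosen edge by a new vertex.

Place ordinary pants at the old vertices and the $m$ special pants at the new ones. Glue their cuffs of length $l$ along the edges of the graph, leaving the free cuffs unglued. The resulting surface $Z$ is connected, has area $2\pi n$, and has the required boundary lengths. The cuffs divide a transversal geodesic into crossings and turns. Consecutive crossings follow a non-backtracking walk in the graph.

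\emph{Proof of $(a)$.} A closed geodesic contained in one pair of pants is at least as long as the shortest cuff. A closed geodesic with two turns has length at least $\eps$. Any other closed geodesic has at most one turn, so it gives a non-backtracking walk which returns to its starting vertex. It then has at least $W$ crossings, and its length exceeds $\eps$.

\emph{Proof of $(b)$.} Follow the arc from its initial free cuff. If its first $W$ pieces are crossings, its length exceeds $2w$. A nontrivial non-backtracking walk with at most $W$ edges which starts at a new vertex cannot end at a new vertex. So in the remaining case, the arc makes its first turn either at its initial free cuff or in ordinary pants. Again its length exceeds $2w$. \qed

\section{Upper Bound}\label{sec-upp}

\begin{proposition}\label{upp}
There is $C=C(\eps)$ such that whenever $k\geq 1$ and $g\geq C(k+1)$, some $\mathcal X\in\M_g^{\geq\eps}$ satisfies
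\[\lambda_k(\mathcal X)^{-1/2}\geq\frac{2\sqrt\rho}\pi\cdot\frac{\area(\mathcal X)}{k+1}-C.\]
\end{proposition}

We first construct the arms of the star. We do not need the infimum in \eqref{rho} to be attained.

\begin{lemma}\label{arm}
There is $\ell_*=\ell_*(\eps)$ with the following property. For every $H\geq3$ there are an $\ell_*$-block $D$, a number $H'\in[H-2,H]$, and a smooth surjection $u:D\to[0,H']$ with $\partial D=u^{-1}\{0,H'\}$, such that

$(a)$. $\rho\area(D)\leq H+1$;

$(b)$. $\int_{u^{-1}(J)}|\nabla u|^2\leq|J|$ for every interval $J$;

$(c)$. $\rho\area\{u\geq\tau\}\geq H'-\tau-C_0$ for all $\tau\in[0,H']$.
\end{lemma}

\begin{proof}
Choose a closed thick $Y$ with $\rho\area(Y)\mm(Y)\leq1+1/H$. Let $\omega$ realize $\mm=\mm(Y)$; by minimality its periods generate $\Z$. On the associated infinite cyclic cover there is a proper harmonic function $u$ with $du=\omega/\mm$. It is admissible by the maximum principle.

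A generator of the deck group raises $u$ by $1/\mm$, and the energy of $u$ in one period is also $1/\mm$. The flux of $u$ through a regular level does not depend on the level, so it equals $1$. Thus $\int_{u^{-1}(J)}|\nabla u|^2=|J|$ for all $J$. By Lemma \ref{slab} and continuity,
\begin{equation}\label{arealow}
\rho\area(u^{-1}(J))\geq|J|-C_0\qquad\text{for every interval }J.
\end{equation}

The mean of $\rho\area(u^{-1}[s,s+H])$ over one period in $s$ is $H\rho\area(Y)\mm\leq H+1$. Fix $s$ for which this quantity is at most $H+1$. Let $J$ be the first or the last unit subinterval of $[s,s+H]$. Applying \eqref{arealow} to the rest of $[s,s+H]$ gives $\rho\area(u^{-1}(J))\leq C_0+2$. By Cauchy--Schwarz,
\[\int_J\ell(u^{-1}(\tau))\,d\tau\leq\sqrt{(C_0+2)/\rho}.\]
So these two unit intervals contain regular values $s'<t'$ whose levels have total length at most a constant $\ell_*(\eps)$.

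Let $D$ be a component of $u^{-1}[s',t']$ meeting both levels, and let $H'=t'-s'$. Replace $u$ by $u-s'$ and restrict it to $D$. Then $(a)$ and $(b)$ hold. For regular $\tau$, the block $D$ contains a component of $u^{-1}[\tau,H']$ meeting both levels. So $(c)$ follows from Lemma \ref{slab}, $(b)$ and continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upp}]
Let $A=4\pi(g-1)/(k+1)$ and $H=\rho A-C_3$, where $C_3=C_3(\eps)$ is chosen below. We may assume $H>2C_0+3$. Take $k+1$ copies of the block $D$ of Lemma \ref{arm}. Let $m_-$ and $m_+$ be the numbers of boundary curves of $D$ at the levels $0$ and $H'$.

We apply Lemma \ref{glue} with $k+2$ classes. For each copy, the curves at level $H'$ form one class, to which we assign the least allowed integer $n_+$. Note that $n_+\leq C$. The curves at level $0$ of all copies form the last class, to which we assign
\[n_-=2g-2-(k+1)\big(|\chi(D)|+n_+\big).\]
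Since $|\chi(D)|\equiv m_-+m_+\pmod 2$, we have $n_-\equiv(k+1)m_-\pmod2$. By Lemmas \ref{glue}$(a)$ and \ref{arm}$(a)$,
\[2\pi n_-\geq(k+1)(C_3/\rho-C).\]
So $n_-\geq n_0(k+1)m_-$ once $C_3$ is large. We obtain a connected surface $\mathcal X\in\M_g^{\geq\eps}$. It consists of a central piece and $k+1$ arms, each closed off by its own cap.

Let $F(\tau)=\sin\frac{\pi\tau}{2H'}$. For each arm, let $\varphi$ equal $F\circ u$ on that arm, $1$ on its cap, and $0$ elsewhere. These $k+1$ Lipschitz functions have disjoint supports. By Lemma \ref{arm}$(b)$ and $(c)$,
\[\int_{\mathcal X}|\nabla\varphi|^2\leq\int_0^{H'}(F')^2=\frac{\pi^2}{8H'}\]
and
\[\rho\int_{\mathcal X}\varphi^2\geq\int_0^{H'}(F^2)'(\tau)\,(H'-\tau-C_0)\,d\tau=\frac{H'}2-C_0.\]
The min-max principle gives
\[\lambda_k(\mathcal X)\leq\frac{\pi^2\rho}{4(H'-2C_0)^2}.\]
Since $H'\geq\rho A-C$, the proposition follows.
\end{proof}

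\begin{proof}[Proof of Theorem \ref{mt-1}]
For $X\in\M_g$ we have
\[\frac{2\sqrt\rho}\pi\cdot\frac{\area(X)}{k+1}=\frac1{\sqrt{\Lambda(\eps)}}\cdot\frac{g-1}{k+1}.\]
So one inequality is Proposition \ref{low}. The other is Proposition \ref{upp} when $g\geq C(k+1)$, and it is trivial otherwise.
\end{proof}

\section{Proof of Theorem \ref{mt-2}}\label{sec-const}

In this section all constants are universal. Let $Y\in\M_h^{\geq\eps}$, and let $\omega$ realize $E=\mm(Y)$. Write $\omega=du$ with $u:Y\to\R/\Z$. The flux of $u$ through every regular level is $E$. By the maximum principle, all components of regular levels are essential.

\subsection{Small $\eps$}

\begin{proof}[Proof of part $(a)$]
The holomorphic form $\omega+i{*}\omega$ has $2h-2$ zeros, counted with multiplicity. The critical values of $u$ cut $\R/\Z$ into open arcs $I_j$. In the flat metric of this form, $u^{-1}(I_j)$ is a union of $m_j\geq1$ cylinders of height $|I_j|$, whose circumferences add up to $E$.

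Each of these cylinders lifts to an annular cover of $Y$. If the core geodesic of that cover has length $l\geq\eps$, its modulus is $\pi/l$. So the cylinder has modulus at most $\pi/\eps$, and its circumference is at least $\eps|I_j|/\pi$. Therefore
\[1=\sum_j|I_j|\leq\frac{\pi E}\eps\sum_j\frac1{m_j}.\]
Share each term $1/m_j$ equally between the two endpoints of $I_j$. If a critical level contains exactly one zero, and this zero is simple, then the number of circles changes by one across the level. Such a critical value receives at most $\frac12(1+\frac12)=\frac34$. Any other critical value receives at most $1$, and carries at least two zeros counted with multiplicity. Hence $\sum_j1/m_j\leq\frac34(2h-2)$, that is,
\[(h-1)\,\mm(Y)\geq\frac{2\eps}{3\pi}.\]
This gives $\Lambda(\eps)\geq\eps/24$.

Now let $\eps\leq2\arcsinh1$. Glue two pairs of pants with cuff lengths $(\eps,\eps,\eps)$ to each other along all three cuffs, obtaining a surface $Y$ of genus $2$. By the collar lemma \cite[Theorem 4.1.1]{Bus92}, the cuffs have disjoint collars of half-width $w$, where $\sinh w=1/\sinh\frac\eps2$. Every other simple closed geodesic crosses a collar and $2w\geq\eps$, so $Y\in\M_2^{\geq\eps}$. Each collar has modulus
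\[\int_{-w}^w\frac{dx}{\eps\cosh x}=\frac{\pi-2\arctan\sinh\frac\eps2}\eps\geq\frac{\pi-\eps}\eps.\]
Consider the map $Y\to\R/\Z$ which equals $0$ and $\frac13$ on the two components of the complement of the collars, and which varies harmonically by $\frac13$, $\frac13$ and $-\frac23$ across the three collars. It is homotopically nontrivial, so $\mm(Y)\leq\frac23\cdot\frac\eps{\pi-\eps}$. This gives the upper bound.
\end{proof}

\subsection{Large $\eps$}
Put $r=\eps/2$. Every open ball of radius $r$ in $Y$ is embedded and has area $b=2\pi(\cosh r-1)$. The next lemma is proved by averaging over balls, in the spirit of \cite{CSC93}.

\begin{lemma}\label{FK}
Suppose that $0\neq\varphi\in H^1(Y)$ vanishes outside a set of area $V$, and that $Q=\|\nabla\varphi\|^2/\|\varphi\|^2\leq\frac18$. Then $V\geq\frac b2e^{-8Qr}$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the operator of averaging over balls of radius $r$. By Cauchy--Schwarz, $\|\mathcal A\varphi\|^2\leq\frac Vb\|\varphi\|^2$. The operator $\mathcal A$ acts by a scalar on each eigenspace of the Laplacian. For an eigenvalue $\lambda=s(1-s)$ with $0\leq s\leq\frac12$, this scalar is an average over $t\in[0,r]$ of the spherical function
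\[\frac1\pi\int_0^\pi(\cosh t+\sinh t\cos\theta)^{-s}\,d\theta\geq e^{-st}\geq e^{-2\lambda r}.\]
At least half of $\|\varphi\|^2$ is carried by eigenvalues $\lambda\leq2Q\leq\frac14$. So $\|\mathcal A\varphi\|^2\geq\frac12e^{-8Qr}\|\varphi\|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of part $(b)$]
By part $(a)$ and the monotonicity of $\Lambda$, we may assume that $\eps$ is large. For the lower bound it suffices to prove
\begin{equation}\label{large}
\area(Y)\,E\geq\frac{\eps b}{128e}.
\end{equation}
Let $x_0=16E/\eps$. If $x_0>\frac14$, then \eqref{large} follows from $\area(Y)\geq b$. So assume $x_0\leq\frac14$, and fix $\tau\in\R/\Z$.

For $0<x\leq\frac12$, let $V(x)$ be the area of $\{d(u,\tau)<x\}$. The energy of $u$ on this set is $2xE$, and every regular level has length at least $\eps$. The coarea formula and Cauchy--Schwarz give $V(x)\geq2x\eps^2/E$. The Rayleigh quotient $Q(x)$ of the function $(x-d(u,\tau))_+$ satisfies
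\[Q(x)\leq\frac{8E}{xV(x/2)}.\]
First, $V(x_0/2)\geq16\eps$, so $Q(x_0)\leq\frac1{32}$. Lemma \ref{FK} gives $V(x_0)\geq\frac b2e^{-r/4}$. Next, for large $\eps$,
\[Q(2x_0)\leq\frac\eps{4V(x_0)}\leq\frac1{8r},\]
and Lemma \ref{FK} gives $V(2x_0)\geq b/(2e)$. The mean of $V(2x_0)$ over $\tau$ is $4x_0\area(Y)$. This proves \eqref{large}.

For the upper bound we use two results of Buser--Sarnak \cite{BS94}. The first is that $\mm(Y)\leq\frac3\pi\log(4h-2)$ for every $Y\in\M_h$. Hence
\[\Lambda(\eps)\leq\frac3{16}(h-1)\log(4h-2)\qquad\text{whenever }\M_h^{\geq\eps}\neq\emptyset.\]
The second is that for every large prime $p$ there is a closed congruence surface of genus $O(p^3)$ and systole at least $4\log p-O(1)$. By Bertrand's postulate, $\M_h^{\geq\eps}\neq\emptyset$ for some $h\leq Ce^{3\eps/4}$. Therefore $\Lambda(\eps)\leq C\eps e^{3\eps/4}$.
\end{proof}

\end{document}
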